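# A short proof that regular matroids without skew circuits are circuit-difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drummond, Fife, Grace and Oxley proved that a connected regular matroid is circuit-difference if and only if it has no pair of skew circuits. Their proof uses Seymour's decomposition theorem. We give a short elementary proof that uses regularity only through representability over GF(2) and GF(3).

## 1. Introduction

Matroids are finite, and terminology follows Oxley [3]. We write $X+Y$ for the symmetric difference of sets $X$ and $Y$, and call it their *sum*. A matroid is *circuit-difference* if the sum of any two distinct intersecting circuits is a circuit. Two distinct circuits $D$ and $K$ are *skew* if $r(D\cup K)=r(D)+r(K)$.

**Theorem** (Drummond, Fife, Grace and Oxley [2]). *A connected regular matroid is circuit-difference if and only if it has no pair of skew circuits.*

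**Previous work.** The proof in [2] first shows that $U_{1,4}$ and $R_{10}$ are the only connected cosimple regular matroids in which the complement of every circuit is a circuit. This uses Seymour's decomposition theorem [6], with separate arguments for graphic matroids, cographic matroids, 2-sums and 3-sums. The classification is then applied to two minors of a minimal counterexample.

Pfeil [5], and Oxley and Pfeil [4], determined in dual form all connected regular matroids with no pair of skew circuits. The harder direction of the theorem can be checked against their list, but this moves the work into that classification. Cho, Oxley and Wang [1] characterized the connected matroids with no pair of skew circuits by a circuit elimination property. They quote the theorem from [2] without reproving it. I know of no earlier proof that avoids a structural classification.

**What is new.** The contribution is a direct proof of the full theorem. It uses no decomposition theorem, excluded-minor theorem or classification, and it examines no particular matroid.

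The easy direction is proved as in [2]. The choice of a minimal pair of circuits also comes from [2], and Step 1 adapts arguments from Sections 3 and 4 of that paper. These parts are proved in full here. Steps 2 and 3 are new and replace all of the structure theory. They show that the circuits through a common element of the minimal pair can be given positive signs simultaneously. A four-term identity then produces skew circuits.

## 2. Standard facts

A regular matroid is representable over every field [3, Theorem 6.6.3]. A *cycle* is a possibly empty disjoint union of circuits. Given a matrix representing a matroid, a *flow* is a vector in its null space. We write $\mathbf 1_X$ for the indicator vector of a set $X$.

**(F1)** In a binary matroid, a sum of cycles is a cycle [3, Theorem 9.1.2].

**(F2)** Every circuit is the support of a flow, and the support of every flow is a union of circuits.

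Indeed, circuits are minimal dependent sets of columns, and each column in the support of a flow is spanned by the other columns in that support.

**(F3)** Two distinct circuits are skew if and only if they are disjoint and their union contains no other circuit.

Indeed, if $D$ and $K$ are skew, then the independent set $D\cap K$ has rank zero by submodularity, so it is empty. Disjoint sets $D$ and $K$ satisfy $r(D\cup K)=r(D)+r(K)$ exactly when $M|(D\cup K)=(M|D)\oplus(M|K)$.

## 3. Proof of the theorem

Let $M$ be a connected regular matroid. Call a pair of distinct circuits *bad* if they intersect and their sum is not a circuit. We must show that $M$ has a skew pair if and only if it has a bad pair. We use (F1) without comment.

### A skew pair gives a bad pair

Let $D$ and $K$ be skew circuits. As $M$ is connected, some circuit $C$ meets both. By (F3), $C\not\subseteq D\cup K$. If neither $\{C,D\}$ nor $\{C,K\}$ is bad, then $C+D$ and $C+K$ are circuits. Both contain $C\setminus(D\cup K)$, and their sum is $D\cup K$, so they form a bad pair.

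### A bad pair gives a skew pair

Choose a bad pair $\{C_1,C_2\}$ whose union $E$ is minimal. Replace $M$ by the regular matroid $M|E$; connectivity will not be used again. Then

$$\text{every bad pair has union } E. \tag{$*$}$$

Put
$$I=C_1\cap C_2,\qquad Z=C_1+C_2=E\setminus I .$$
Thus $I$ is nonempty, and $Z$ is a nonempty cycle that is not a circuit.

**Step 1.** *Every cycle that meets $I$ is a circuit containing $I$.*

Let $A$ and $B$ be any circuits with intersection $I$ and sum $Z$, for instance $C_1$ and $C_2$. Let $K$ be a circuit that does not contain $I$.

Then $K\ne A,B$. In particular $K\not\subseteq B$, so $K$ meets $A$. Also $A\cup K\neq E$. Otherwise $K$ and $B$ would both contain $E\setminus A$, so the nonempty cycle $K+B$ would lie in $A$ and hence equal $A$. This would make $Z=K$ a circuit.

By $(*)$, $A+K$ is therefore a circuit, and by symmetry so is $B+K$. These two circuits have sum $Z$ and intersection $I\setminus K\ne\emptyset$, so they form a bad pair. Both avoid $I\cap K$, so $(*)$ gives $I\cap K=\emptyset$.

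We have shown two things:

- Every circuit either contains $I$ or lies in $Z$.
- Adding a circuit $K\subseteq Z$ to both $A$ and $B$ again gives two circuits with intersection $I$ and sum $Z$.

Now let $F$ be a cycle that meets $I$. By the first statement, $F\supseteq I$. So $F+C_1$ is a cycle in $Z$, and hence a sum $K_1+\dots+K_t$ of circuits in $Z$. Applying the second statement $t$ times, starting from $C_1$ and $C_2$, shows that $F=C_1+K_1+\dots+K_t$ is a circuit.

**Step 2.** *$M$ has a representation over* GF(3) *in which $\mathbf 1_F$ is a flow for every cycle $F\supseteq I$.*

Take any representation over GF(3), and fix $e\in I$. By (F2) and Step 1, the following hold.

- **(a)** *A flow that vanishes at $e$ vanishes on $I$.* Otherwise its support contains a circuit that meets $I$ and avoids $e$.
- **(b)** *If flows $u$ and $w$ have disjoint supports and $u(e)\neq0$, then $w=0$.* Otherwise take a circuit through $e$ in the support of $u$ and a circuit in the support of $w$. Their union is a cycle that meets $I$ and is not a circuit.

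Each cycle $F\supseteq I$ is a circuit, so it is the support of a flow $v_F$ with $v_F(e)=1$. By (a), all these flows agree on $I$. In particular, $v_{C_1}$ and $v_{C_2}$ agree on $C_1\cap C_2$. After negating the columns on which either takes the value $-1$, we may therefore assume that
$$v_{C_1}=\mathbf 1_{C_1},\qquad v_{C_2}=\mathbf 1_{C_2}.$$
Every $v_F$ now equals $1$ on $I$.

Fix a cycle $F\supseteq I$. Then $F+Z$ is also a cycle containing $I$, and each element of $Z$ lies in exactly one of $F$ and $F+Z$. Consider the flows
$$p=v_{C_1}+v_{C_2},\qquad q=v_F+v_{F+Z}.$$
On $I$ we have $p=q=2$. At each element of $Z$ we have $p=1$ and $q=\pm1$. Hence $p+q$ and $p-q$ have disjoint supports, and $(p+q)(e)=4\ne0$ in GF(3). By (b), $p=q$. So $v_F=q=1$ on $F\cap Z$, which gives $v_F=\mathbf 1_F$.

**Step 3.** *Distinct circuits $D,K\subseteq Z$ are disjoint.*

By Step 2, each term of
$$\mathbf 1_{C_1}-\mathbf 1_{C_1+D}-\mathbf 1_{C_1+K}+\mathbf 1_{C_1+D+K}$$
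is a flow. Outside $D\cap K$ the four terms cancel in pairs. At each element of $D\cap K$ their total is $\pm2\neq0$. So $D\cap K$ is the support of a flow. As a proper subset of the circuit $D$, it contains no circuit, so it is empty by (F2).

**Conclusion.** Since $Z$ is a nonempty cycle and not a circuit, it contains two disjoint circuits $D$ and $K$. Any circuit in $D\cup K$ meets one of them, and so equals that one by Step 3. By (F3), $D$ and $K$ are skew in $M|E$, and hence in the original matroid. $\blacksquare$

**Remark.** Regularity is needed only for the ternary representation used in Steps 2 and 3; the rest of the argument holds for all binary matroids. Some hypothesis beyond binarity is necessary, since the connected binary matroid $S_8$ has a bad pair but no skew pair [2].

## References

[1] C. Cho, J. Oxley and S. Wang, The symmetric strong circuit elimination property, arXiv:2508.00132 (2025).

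[2] G. Drummond, T. Fife, K. Grace and J. Oxley, Circuit-difference matroids, *Electron. J. Combin.* **27**(3) (2020), P3.11; arXiv:2001.08982.

[3] J. Oxley, *Matroid Theory*, second edition, Oxford University Press, 2011.

[4] J. Oxley and S. Pfeil, Unbreakable matroids, *Adv. in Appl. Math.* **141** (2022), 102404.

[5] S. Pfeil, *On Properties of Matroid Connectivity*, Ph.D. dissertation, Louisiana State University, 2016.

[6] P. D. Seymour, Decomposition of regular matroids, *J. Combin. Theory Ser. B* **28** (1980), 305–359.
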